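\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defs}[thm]{Definition}

\newcommand{\theory}{\ensuremath{\mathbb{T}}}
\newcommand{\Sets}{\ensuremath{\mathbf{Set}}}
\newcommand{\Lkk}{\ensuremath{\mathcal{L}_{\kappa,\kappa}}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{KRIPKE COMPLETENESS OF INFINITARY FIRST-ORDER LOGIC AT EVERY INACCESSIBLE CARDINAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

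\begin{document}
\maketitle

\begin{abstract}
We prove that, for every inaccessible cardinal $\kappa$, Esp\'indola's intuitionistic system for $\Lkk$ is complete with respect to Kripke models for theories of cardinality less than $\kappa$. No compactness is assumed and no rule is added, so the Heyting cardinals are exactly the inaccessible ones. We also determine how much of the transfinite transitivity rule is needed: the valid sentences of size $\mu$ are derivable with trees of height $(2^{\mu})^+$, and no smaller height suffices. As applications we find the exact strength of completeness for theories of each larger cardinality, and obtain the disjunction and existence properties at every inaccessible.
\end{abstract}

\tableofcontents

\section{Introduction}

In classical infinitary logic, completeness and compactness have different strengths. Karp \cite{karp} showed that her system for $\Lkk$ is complete for theories of cardinality less than $\kappa$ as soon as $\kappa$ is inaccessible. Larger cardinals are needed only for larger theories. The purpose of this work is to show that the same is true of intuitionistic logic.

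Nadel \cite{nadel} proved Kripke completeness for countable conjunctions and disjunctions. A system for the full language $\Lkk$, based on a rule of transfinite transitivity, was introduced by Esp\'indola in \cite{esp}. His main theorem \cite[\S 3.2]{esp} says that if $\kappa$ is weakly (resp.\ strongly) compact, then theories of cardinality at most $\kappa$ (resp.\ all theories) are complete with respect to Kripke models. The proof uses weak compactness even for the empty theory. He therefore called an inaccessible $\kappa$ a \emph{Heyting cardinal} if completeness holds for theories of cardinality less than $\kappa$. He left the strength of this notion open, and suggested that it, and even the disjunction and existence properties, might go beyond inaccessibility \cite[\S 3.3]{esp}. We prove the following in ZFC.

\begin{enumerate}
\item Every inaccessible cardinal is a Heyting cardinal (Theorem \ref{heyting}), and the disjunction and existence properties hold there (Corollary \ref{dpep}).
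\item For $\lambda\geq\kappa$, completeness for theories of cardinality at most $\lambda$ is equivalent to compactness of classical $\Lkk$ for sets of at most $\lambda$ sentences (Theorem \ref{spectrum}). The theorem of \cite{esp} and its converse are special cases.
\item For infinite $\nu\leq\mu$, the least height of transfinite transitivity that derives all valid sentences of size $\mu$ in $\nu$ variables is exactly $(\mu^{\nu})^+$ (Theorem \ref{exact}). Consequently the rules of height less than an uncountable $\kappa$ derive all valid sentences of size less than $\kappa$ if and only if $\kappa$ is a strong limit (Corollary \ref{stronglimit}).
\end{enumerate}

The closest later work is also due to Esp\'indola. In \cite{deligne} he treats logic without implication and universal quantification when $\kappa^{<\kappa}=\kappa$. In \cite{plus} he states Kripke completeness theorems for $\mathcal{L}_{\kappa^+,\kappa}$ with $\kappa$ weakly compact, and for a fragment of it when $\kappa^{<\kappa}=\kappa$, using rules of height $\kappa$. The second of these would give (1) under the Generalized Continuum Hypothesis. However, our lower bound shows that for uncountable $\kappa$ neither statement holds with the rules listed in the arXiv text of \cite{plus} (see \S\ref{bars}). We do not use them.

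The difficulty in the intuitionistic case is that the formulas true at a node must be closed under derivability, since otherwise the node may lack the successors it needs. Closing under derivability produces new disjunctions and existential formulas, and witnessing these produces new consequences. In \cite{esp} this is handled by making each node a model of the Morleyization of the whole language, a theory of cardinality $\kappa$. We keep instead a fragment of size $\lambda<\kappa$, close it under derivability in the whole system, and let the process run for $\lambda^+$ steps. A counting argument shows that every run stops before $\lambda^+$. Transfinite transitivity then turns this fact into a derivation. The idea of applying the rule to a tree of witnessing covers comes from \cite[\S 3.1]{esp}, and the passage from saturated sets to a Kripke model is the familiar one (see \cite{aczel}).

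The work is organized as follows. The rest of this section recalls the system and its semantics. The second part contains the completeness theorem and its applications. It ends by showing that the route taken in \cite{esp}, through Joyal's theorem, does require weak compactness. The third part contains the lower bounds.

\subsection{Infinitary first-order systems}

Signatures are many-sorted and arities may be infinite. Formulas are built from atomic ones by $\bigwedge$, $\bigvee$, $\to$ and quantification over tuples of variables, and are identified up to renaming of bound variables. The formulas $\top$ and $\bot$ are the empty conjunction and disjunction, and $\neg\phi$ is $\phi\to\bot$. In $\Lkk$ all arities, conjunctions, disjunctions, quantified tuples and contexts have length less than $\kappa$, and there are $\kappa$ variables of each sort. A theory is a signature together with a set of sequents $\phi\vdash_{\bx}\psi$. Its cardinality counts sorts, symbols and axioms. Inaccessible cardinals are taken to be uncountable, the case of $\omega$ being Kripke's theorem.

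We use the calculus of \cite[\S 1.2]{esp}. It has the identity axiom, cut, substitution (which includes enlarging the context), the equality axioms $\top\vdash_x x=x$ and $(\bx=\by)\wedge\phi\vdash_{\bz}\phi[\by/\bx]$, the axioms and rules making $\bigwedge$ a meet and $\bigvee$ a join, and the two-way rules
\[
\frac{\phi\wedge\psi\vdash_{\bx}\theta}{\phi\vdash_{\bx}\psi\to\theta}\qquad\qquad
\frac{\phi\vdash_{\bx\by}\psi}{\exists\by\phi\vdash_{\bx}\psi}\qquad\qquad
\frac{\phi\vdash_{\bx\by}\psi}{\phi\vdash_{\bx}\forall\by\psi}
\]
with the usual conditions on variables. These rules derive the distributivity of $\wedge$ over $\bigvee$ and the Frobenius axiom $\phi\wedge\exists\by\psi\vdash_{\bx}\exists\by(\phi\wedge\psi)$. The remaining rule is the following one.

\begin{defs}
Let $\gamma$ be a cardinal, and attach to each node $f$ of the tree $\gamma^{\leq\gamma}$ a formula $\phi_f$ with set of free variables $\by_f$. Assume that $\by_g$ is the disjoint union of $\by_f$ and a set $\bx_g$ whenever $g$ is an immediate successor of $f$, and that $\by_f=\bigcup_{\alpha<\beta}\by_{f|_\alpha}$ when $f$ has limit length $\beta$. The \emph{transfinite transitivity rule of height $\gamma$}, written $TT_\gamma$, has the premises
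\begin{align*}
\phi_f&\vdash_{\by_f}\bigvee_{g\in\gamma^{\beta+1},\,g|_\beta=f}\exists\bx_g\,\phi_g &&(\beta<\gamma,\ f\in\gamma^\beta),\\
\phi_f&\dashv\vdash_{\by_f}\bigwedge_{\alpha<\beta}\phi_{f|_\alpha} &&(\beta<\gamma\text{ limit},\ f\in\gamma^\beta),
\end{align*}
and the conclusion
\[
\phi_\emptyset\vdash_{\by_\emptyset}\bigvee_{f\in\gamma^\gamma}\exists_{\beta<\gamma}\bx_{f|_{\beta+1}}\bigwedge_{\beta<\gamma}\phi_{f|_\beta}.
\]
\end{defs}

For infinite $\gamma$, only the nodes of length less than $\gamma$ play a role. For inaccessible $\kappa$, \emph{$\kappa$-first-order logic} is the system over $\Lkk$ with the rules $TT_\gamma$ for all $\gamma<\kappa$. Each of its rules has fewer than $\kappa$ premises, so each derivation involves fewer than $\kappa$ axioms, sorts and symbols.

To measure the use of the last rule, we say that a sequent is \emph{derivable with height $\eta$} if it has a derivation, with formulas of arbitrary size, that uses $TT_\gamma$ only for $\gamma\leq\eta$.

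\begin{defs}
Let $\theory$ be a theory and $\sigma$ a sequent. The pair $(\theory,\sigma)$ is \emph{$(\mu,\delta)$-bounded} if $\theory$ has cardinality at most $\mu$, the conjunctions and disjunctions in $\theory$ and $\sigma$ have length at most $\mu$, and all their arities, contexts and quantified tuples have length less than $\delta$.
\end{defs}

\subsection{Kripke models}

A Kripke model is a functor $k\mapsto M_k$ from a partial order to the category of structures and homomorphisms. Sorts may be empty and equality is interpreted by equality. Atomic formulas, $\bigwedge$, $\bigvee$ and $\exists$ are evaluated at the node, while $\to$ and $\forall$ refer to all nodes above it. A forced formula remains forced at later nodes. A sequent holds in the model if, at every node, each tuple forcing the antecedent forces the consequent. We write $\theory\vDash\sigma$ if $\sigma$ holds in all Kripke models of $\theory$, and call $\theory$ \emph{complete} if every such $\sigma$ is derivable from it.

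All the rules are sound for this semantics, and models on partial orders can be unravelled into models on trees \cite[\S 2.5]{esp}. The soundness of $TT_\gamma$ amounts to choosing a branch and its witnesses at a fixed node.

\section{Completeness}

\subsection{Saturated states}

In this subsection and the next we fix a regular cardinal $\delta$, an infinite cardinal $\lambda$ with $\lambda^{<\delta}=\lambda$, a regular cardinal $\kappa>2^{\lambda^+}$, and a $(\lambda,\delta)$-bounded pair $(\theory,\sigma)$. Note that $\delta\leq\lambda$. Here \emph{derivable} means derivable from $\theory$ with formulas of $\Lkk$ and with no transitivity rule other than $TT_{\lambda^+}$.

Let $S$ consist of the atomic formulas and the subformulas of $\theory$ and $\sigma$. For a set $X$ of variables, let $F(X)$ be the set of formulas $\theta[\bt/\by]$, where $\theta\in S$, the tuple $\by$ lists the free variables of $\theta$, and $\bt$ is a tuple of terms with variables in $X$.

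\begin{lemma}\label{count}
If $|X|\leq\lambda$, there are at most $\lambda$ terms over $X$, and $|F(X)|\leq\lambda$. If $(X_i)_{i<\delta}$ is increasing, then $F(\bigcup_i X_i)=\bigcup_iF(X_i)$.
\end{lemma}

\begin{proof}
Since $\delta$ is regular, every term and every atomic formula has fewer than $\delta$ variables, and the terms over $X$ are generated in $\delta$ stages. Each stage adds at most $\lambda^{<\delta}=\lambda$ terms. So there are at most $\lambda$ terms and atomic formulas over $X$.

The theory and $\sigma$ have at most $\lambda$ subformulas. Each lies in the scope of finitely many quantified tuples, so it has fewer than $\delta$ free variables. It therefore has at most $\lambda$ instances over $X$, and each instance has fewer than $\delta$ free variables. Both statements follow.
\end{proof}

A \emph{state} is a pair $(X,\Gamma)$ with $|X|\leq\lambda$ and $\Gamma\subseteq F(X)$. States are ordered by inclusion in both components. We write $\Gamma\vdash_X\theta$ when the sequent $\bigwedge\Gamma\vdash_X\theta$ is derivable. This relation is preserved when the state is extended.

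\begin{defs}
A \emph{defect} of a state $(X,\Gamma)$ is a pair $(i,\theta)$, with $\theta\in F(X)$, of one of the following kinds:
\begin{enumerate}[(1)]
\item $i=1$, $\Gamma\vdash_X\theta$ and $\theta\notin\Gamma$;
\item $i=2$, and $\theta\in\Gamma$ is a disjunction none of whose disjuncts is in $\Gamma$;
\item $i=3$, $\theta=\exists\by\eta\in\Gamma$, and no instance $\eta[\bt/\by]$ with $\bt$ over $X$ is in $\Gamma$.
\end{enumerate}
A state without defects is \emph{saturated}.
\end{defs}

The next lemma is the only step of the completeness proof that uses transfinite transitivity.

\begin{lemma}\label{sat}
Let $(X,\Gamma)$ be a state and let $\psi\in F(X)$ satisfy $\Gamma\nvdash_X\psi$. Then $(X,\Gamma)$ has a saturated extension $(Y,\Delta)$ with $\Delta\nvdash_Y\psi$.
\end{lemma}

\begin{proof}
Call an extension $(Y,\Delta)$ of $(X,\Gamma)$ \emph{final} if $\Delta\vdash_Y\psi$. Suppose that the lemma fails, so that every extension which is not final has a defect. We will derive $\Gamma\vdash_X\psi$.

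Put $\gamma=\lambda^+$. We define states $w_f=(X_f,\Gamma_f)$ for $f\in\gamma^{<\gamma}$, increasing along branches, starting from $w_\emptyset=(X,\Gamma)$. At a node of limit length take the union of the earlier states. This is a state, because the length of the node is less than $\lambda^+$. If $w_f$ is final, put $w_g=w_f$ for all immediate successors $g$ of $f$. Otherwise choose a defect $(i_f,\theta_f)$ of $w_f$ and repair it at the immediate successors $g$ as follows.

\begin{enumerate}[(1)]
\item If $i_f=1$, put $w_g=(X_f,\Gamma_f\cup\{\theta_f\})$ for every $g$.
\item If $i_f=2$, then $\theta_f=\bigvee_{j\in J}\eta_j$ with $|J|\leq\lambda$, and $J\neq\emptyset$ because $w_f$ is not final. Choose a surjection $g\mapsto j(g)$ from the immediate successors onto $J$, and put $w_g=(X_f,\Gamma_f\cup\{\eta_{j(g)}\})$.
\item If $i_f=3$ and $\theta_f=\exists\by\eta$, choose a tuple $\bz$ of distinct variables outside $X_f$ with the sorts of $\by$. Put $w_g=(X_f\cup\bz,\Gamma_f\cup\{\eta[\bz/\by]\})$ for every $g$.
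\end{enumerate}
In each case, $(i_f,\theta_f)$ is not a defect of $w_g$ or of any extension of $w_g$.

\medskip
\noindent\emph{Claim: for every $f\in\gamma^\gamma$ there is $\alpha<\gamma$ such that $w_{f|_\alpha}$ is final.}
\medskip

Suppose not, and write $X_\alpha$ and $(i_\alpha,\theta_\alpha)$ for the variables and the chosen defect at $f|_\alpha$. A repaired defect never returns, so the pairs $(i_\alpha,\theta_\alpha)$, for $\alpha<\gamma$, are distinct. By Lemma \ref{count}, for each $\beta<\gamma$ there are then at most $\lambda$ ordinals $\alpha$ with $\theta_\alpha\in F(X_\beta)$. Let $h(\beta)<\gamma$ be greater than all of them.

Choose a strictly increasing sequence $(\beta_j)_{j<\delta}$ in $\gamma$ with $h(\beta_j)<\beta_{j+1}$, and let $\alpha$ be its supremum. Then $\alpha<\gamma$ since $\delta\leq\lambda$, and $X_\alpha=\bigcup_{j<\delta}X_{\beta_j}$. By Lemma \ref{count}, $\theta_\alpha\in F(X_{\beta_j})$ for some $j$. This gives $\alpha<h(\beta_j)<\alpha$, a contradiction. The claim is proved.

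\medskip
Now put
\[
\phi_f=\bigwedge\Gamma_f\wedge\bigwedge_{x\in X_f}x=x,
\]
and $\bx_g=X_g\setminus X_f$ for $g$ an immediate successor of $f$. The set of free variables of $\phi_f$ is exactly $X_f$, so the conditions on variables in $TT_\gamma$ are met. The premises at limit nodes are derivable because we took unions. The premise $\phi_f\vdash_{X_f}\bigvee_g\exists\bx_g\phi_g$ is trivial if $w_f$ is final. It follows from $\Gamma_f\vdash_{X_f}\theta_f$ in case (1), from the distributivity of $\wedge$ over $\bigvee$ in case (2), and from the Frobenius axiom in case (3). The rule therefore yields
\[
\phi_\emptyset\vdash_X\bigvee_{f\in\gamma^\gamma}\exists_{\beta<\gamma}\bx_{f|_{\beta+1}}\bigwedge_{\beta<\gamma}\phi_{f|_\beta},
\]
which is a sequent of $\Lkk$ because $2^{\gamma}<\kappa$.

Fix $f\in\gamma^\gamma$. By the claim, one of the conjuncts $\phi_{f|_\beta}$ derives $\psi$. Hence so does $\bigwedge_{\beta<\gamma}\phi_{f|_\beta}$, in the context $\bigcup_{\beta<\gamma}X_{f|_\beta}$. The quantified variables lie outside $X$, so they are not free in $\psi$. By the existential rule, the disjunct indexed by $f$ derives $\psi$ in context $X$. As $f$ was arbitrary, the disjunction rule and cut give $\phi_\emptyset\vdash_X\psi$. Thus $\Gamma\vdash_X\psi$, contrary to the hypothesis.
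\end{proof}

\subsection{Completeness of infinitary intuitionistic first-order logic}

\begin{thm}\label{local}
Let $\delta$ be regular, let $\lambda=\lambda^{<\delta}$ be infinite, let $\kappa>2^{\lambda^+}$ be regular, and let $(\theory,\sigma)$ be $(\lambda,\delta)$-bounded. Then one of the following holds:
\begin{enumerate}[(a)]
\item $\sigma$ is derivable from $\theory$ in $\Lkk$ with no transitivity rule other than $TT_{\lambda^+}$;
\item $\sigma$ fails at the root of a Kripke model of $\theory$ on a tree of height at most $\omega$, with at most $\lambda$ nodes and with domains of cardinality at most $\lambda$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma$ be $\phi\vdash_{\bx}\psi$ and assume that (a) fails. We build a tree whose nodes $k$ carry saturated states $(X_k,\Gamma_k)$. By Lemma \ref{sat}, the state $(\bx,\{\phi\})$ has a saturated extension not containing $\psi$, which we place at the root. A node $k$ receives one immediate successor for each implication and each universal formula in $F(X_k)\setminus\Gamma_k$.

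\begin{itemize}
\item If $\eta\to\eta'$ is such a formula, then $\Gamma_k\nvdash_{X_k}\eta\to\eta'$ by saturation, so $\Gamma_k\cup\{\eta\}\nvdash_{X_k}\eta'$. The successor carries a saturated extension of $(X_k,\Gamma_k\cup\{\eta\})$ not containing $\eta'$.
\item If $\forall\by\eta$ is such a formula, take a fresh tuple $\bz$. By saturation and the universal rule, $\Gamma_k\nvdash_{X_k\cup\bz}\eta[\bz/\by]$. The successor carries a saturated extension of $(X_k\cup\bz,\Gamma_k)$ not containing $\eta[\bz/\by]$.
\end{itemize}
Both extensions exist by Lemma \ref{sat}.

Let $M_k$ consist of the terms over $X_k$, with $s$ and $t$ identified when $(s=t)\in\Gamma_k$. Function symbols act on representatives, and $R([\bt])$ holds when $R(\bt)\in\Gamma_k$. The set $\Gamma_k$ contains every formula of $F(X_k)$ that it derives. So the equality axioms show that the identification is a congruence and that the relations are well defined. The inclusions of states induce homomorphisms, and we obtain a Kripke model. Its size is as stated, by Lemma \ref{count}.

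\medskip
\noindent\emph{Claim: for $\theta(\by)\in S$, every node $k$ and every tuple $\bt$ of terms over $X_k$,}
\[
k\Vdash\theta([\bt])\iff\theta[\bt/\by]\in\Gamma_k.
\]

We argue by induction on $\theta$, suppressing the parameters $\bt$.

\begin{enumerate}
\item For atomic formulas this is the definition of $M_k$.
\item By closure under derivability, a conjunction is in $\Gamma_k$ exactly when all its conjuncts are.
\item A disjunction is in $\Gamma_k$ exactly when some disjunct is, and an existential formula is in $\Gamma_k$ exactly when some instance over $X_k$ is. One direction is closure under derivability, and the other is the absence of defects of kinds (2) and (3). This includes the case of $\bot$.
\item If $(\eta\to\eta')\in\Gamma_k$, then for every $l\geq k$ with $\eta\in\Gamma_l$ we have $\eta'\in\Gamma_l$. By the inductive hypothesis, $k\Vdash\eta\to\eta'$. If $(\eta\to\eta')\notin\Gamma_k$, the successor chosen for this formula forces $\eta$ and does not force $\eta'$.
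\item If $\forall\bz\eta\in\Gamma_k$, then for every $l\geq k$ all instances of $\eta$ over $X_l$ are in $\Gamma_l$. By the inductive hypothesis, $k\Vdash\forall\bz\eta$. If $\forall\bz\eta\notin\Gamma_k$, the successor chosen for this formula fails to force an instance of $\eta$.
\end{enumerate}
This proves the claim.

If $\eta\vdash_{\by}\eta'$ is an axiom of $\theory$ and $\eta[\bt/\by]\in\Gamma_k$, then $\eta'[\bt/\by]\in\Gamma_k$ by substitution and closure. By the claim, the model satisfies $\theory$. Its root forces $\phi([\bx])$ and does not force $\psi([\bx])$, so (b) holds.
\end{proof}

\subsection{Heyting cardinals}

From here to the end of the second part, $\kappa$ is inaccessible and derivability refers to $\kappa$-first-order logic.

\begin{thm}\label{heyting}
Every inaccessible cardinal $\kappa$ is a Heyting cardinal: each $\kappa$-first-order theory of cardinality less than $\kappa$ is complete with respect to Kripke models. Such a theory has a single Kripke model in which exactly the derivable sequents hold.
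\end{thm}

\begin{proof}
Given $\theory$ and $\sigma$, the regularity of $\kappa$ provides an infinite $\mu<\kappa$ such that $(\theory,\sigma)$ is $(\mu,\mu^+)$-bounded. Put $\delta=\mu^+$ and $\lambda=2^\mu$. Then $\lambda^{<\delta}=\lambda$ and $2^{\lambda^+}<\kappa$, so Theorem \ref{local} applies. A derivation as in (a) is a derivation in $\kappa$-first-order logic, which proves completeness. For the last statement, take the disjoint union of one countermodel for each underivable sequent.
\end{proof}

The disjunction and existence properties now follow by adding a root, as in \cite[\S 3.3]{esp}. We allow function symbols, and also some axioms that will be needed in \S\ref{sjoyal}.

\begin{cor}\label{dpep}
Let $\kappa$ be inaccessible. Let $\theory$ be a theory, of any cardinality, in which the antecedent of every axiom is an atomic formula other than an equation; for instance, a theory without axioms.
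\begin{enumerate}
\item If $\theory$ derives a sentence $\bigvee_{i\in I}\phi_i$, it derives some $\phi_i$.
\item If $\theory$ derives a sentence $\exists\bx\phi$, it derives $\phi[\bt/\bx]$ for some tuple $\bt$ of closed terms.
\end{enumerate}
\end{cor}

\begin{proof}
Passing to the axioms and symbols of the given derivation, we may assume that $\theory$ has cardinality less than $\kappa$. Suppose that none of the $\phi_i$ (resp.\ none of the closed instances of $\phi$) is derivable. By Theorem \ref{heyting} each of them fails in a Kripke model of $\theory$.

Below the disjoint union of these models put a new root, carrying the algebra of closed terms with all relations empty. This structure has a unique homomorphism into every other one, so we get a Kripke model. It satisfies $\theory$, since the root forces no antecedent of an axiom. By soundness the root forces some $\phi_i$ (resp.\ some closed instance of $\phi$). That sentence is then forced at all nodes, a contradiction.
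\end{proof}

\subsection{Theories of larger cardinality}

Say that $\Lkk$ is \emph{$\lambda$-compact} if a set of at most $\lambda$ classical sentences has a Tarski model whenever all its subsets of cardinality less than $\kappa$ do. It makes no difference whether many sorts and arities less than $\kappa$ are allowed. Indeed, sorts can be coded by unary predicates, and tuples by new elements equipped with projections. An inaccessible $\kappa$ is weakly compact if and only if $\Lkk$ is $\kappa$-compact, and strongly compact if and only if $\Lkk$ is $\lambda$-compact for all $\lambda$ \cite[Chapters 17 and 20]{jech}.

\begin{thm}\label{spectrum}
Let $\kappa$ be inaccessible.
\begin{enumerate}
\item A theory $\theory$ of any cardinality derives $\sigma$ if and only if $\theory_0\vDash\sigma$ for some subtheory $\theory_0$ of cardinality less than $\kappa$ whose signature contains the symbols of $\sigma$.
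\item For $\lambda\geq\kappa$, all theories of cardinality at most $\lambda$ are complete with respect to Kripke models if and only if $\Lkk$ is $\lambda$-compact.
\end{enumerate}
\end{thm}

\begin{proof}
Derivations have size less than $\kappa$, so (1) follows from soundness and Theorem \ref{heyting}.

For (2), assume first $\lambda$-compactness. Let $\theory$ have cardinality at most $\lambda$ and suppose it does not derive $\phi\vdash_{\bx}\psi$. A Kripke model can be coded by a classical structure. This has an ordered sort of nodes, the disjoint unions of the domains with their projections to the nodes, and relations for the transition maps and the interpretations of the symbols. Being such a code is expressed by finitely many sentences of $\Lkk$ for each sort and symbol. The forcing clauses translate each $\theta(\bx)$ into a classical formula $\theta^*(k,\bx)$ of $\Lkk$.

Consider the sentences describing codes, the translations of the axioms of $\theory$, and a sentence saying that $\phi^*(k,\bx)\wedge\neg\psi^*(k,\bx)$ holds for some node $k$ and some tuple $\bx$ at $k$. There are at most $\lambda$ of them. By (1), any fewer than $\kappa$ of them have a model. So they all have one, and it codes a Kripke model of $\theory$ in which the sequent fails.

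Conversely, assume completeness. Let $A$ be a set of at most $\lambda$ classical sentences in a one-sorted signature, whose subsets of cardinality less than $\kappa$ have models. We may suppose that they are written with $\neg$, $\bigwedge$, $\bigvee$ and $\exists$ only. Let $\theory$ consist of $\top\vdash\exists x(x=x)$, of $\top\vdash\theta$ for $\theta\in A$, and of $\top\vdash_{\bx}\theta\vee\neg\theta$ for each subformula $\theta(\bx)$ of $A$. It has cardinality at most $\lambda$.

A Tarski model is a Kripke model with one node, so by (1) the theory does not derive $\top\vdash\bot$. By completeness it has a Kripke model with a node $k$. For subformulas of $A$, forcing at $k$ agrees with truth in $M_k$. This follows by induction, with the instances of excluded middle used for negation. Hence $M_k$ is a model of $A$.
\end{proof}

\subsection{Joyal's theorem}\label{sjoyal}

Let $\mathcal{C}$ be the syntactic category of a $\kappa$-first-order theory. Let $\mathcal{M}$ be the category of functors $\mathcal{C}\to\Sets$ that are $\kappa$-coherent, i.e., that preserve covers, and limits and unions of size less than $\kappa$. We may bound their values by $\kappa$ or not. The completeness proof in \cite{esp} shows that the evaluation functor $ev:\mathcal{C}\to\Sets^{\mathcal{M}}$ preserves the first-order structure, which is an infinitary form of Joyal's theorem. Theorem \ref{heyting} cannot be obtained in this way.

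\begin{proposition}
Let $\kappa$ be inaccessible. Let $\mathcal{C}$ be the syntactic category of the theory without axioms over a binary relation $<$, a unary relation $B$ and a propositional symbol $q$. If $ev$ preserves negation, then $\kappa$ is weakly compact.
\end{proposition}

\begin{proof}
Take a tree of height $\kappa$ with levels $L_\xi$ of size less than $\kappa$, and identify its set of nodes with $\kappa$. We must find a cofinal branch. Define recursively
\[
\theta_\alpha(x)=\forall y\Big(y<x\leftrightarrow\bigvee_{\beta<\alpha}\theta_\beta(y)\Big),\qquad b_\alpha=\exists x(\theta_\alpha(x)\wedge B(x)).
\]
In a Tarski structure $(\kappa,\in,B)$, the sentence $b_\alpha$ holds exactly when $\alpha\in B$. Let $A$ consist of the sentences $\bigvee_{\alpha\in L_\xi}b_\alpha$ for $\xi<\kappa$, and $\neg(b_\alpha\wedge b_\beta)$ for incomparable nodes $\alpha,\beta$. Let $\theory=\{q\vdash s:s\in A\}$. Any fewer than $\kappa$ sentences of $A$ hold when $B$ is the set of predecessors of a sufficiently high node. So $\theory$ does not derive $\neg q$.

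By Corollary \ref{dpep}, $\theory$ has the disjunction and existence properties. These say that the functor $\mathrm{Hom}(1,-)$ on its syntactic category $\mathcal{C}_{\theory}$, which preserves limits, also preserves unions of size less than $\kappa$ and covers (cf.\ \cite[\S 3.3]{esp}). Composing it with $\mathcal{C}\to\mathcal{C}_{\theory}$ gives $M\in\mathcal{M}$, with values of size at most $\kappa$. For a sentence $s$, the set $M(s)$ is nonempty exactly when $\theory$ derives $s$.

Thus $M(\neg q)=\emptyset$. As $ev$ preserves negation, there is an arrow $M\to N$ in $\mathcal{M}$ with $N(q)\neq\emptyset$. For $s\in A$ we have $M(q\to s)\neq\emptyset$, hence $N(q\to s)\neq\emptyset$, and so $N(s)\neq\emptyset$. Since $N$ is $\kappa$-coherent, $\{\alpha:N(b_\alpha)\neq\emptyset\}$ is a chain meeting every level.
\end{proof}

\section{The height of transfinite transitivity}

\subsection{Models in complete chains}

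It is observed in \cite[\S 1.2]{esp} that the interval $[0,1]$ satisfies the classical distributive laws but not transfinite transitivity of height $\omega_1$. Our lower bounds use chains in which longer well-ordered sequences fit into every interval.

Let $H$ be a complete chain with endpoints $0<1$. An \emph{$H$-valued structure} is a nonempty set with interpretations of the function symbols, in which relation symbols are interpreted by maps into $H$. Equality takes the values $0$ and $1$ in the ordinary way. We evaluate $\bigwedge$ and $\forall$ by infima, and $\bigvee$ and $\exists$ by suprema. We set $(a\to b)=1$ if $a\leq b$, and $(a\to b)=b$ otherwise. A sequent holds if, under every assignment, the value of its antecedent is at most that of its consequent. Since $H$ is a complete Heyting algebra, all rules other than transfinite transitivity are sound.

\begin{lemma}\label{chain}
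Suppose that, for all $b<a$ in $H$, the open interval $(b,a)$ contains a strictly decreasing sequence $(c_\alpha)_{\alpha\leq\lambda}$. Then $TT_\gamma$ is sound in $H$-valued structures for every $\gamma\leq\lambda$.
\end{lemma}

\begin{proof}
Suppose that the premises hold, but that under some assignment to $\by_\emptyset$ the antecedent and consequent of the conclusion have values $a>b$. Take $(c_\alpha)_{\alpha\leq\lambda}$ in $(b,a)$. We construct a branch $f\in\gamma^\gamma$, extending the assignment along it, so that $\phi_{f|_\beta}$ has value at least $c_\beta$ for each $\beta<\gamma$.

This holds at the root. Suppose it holds at $\beta$. By the first premise, the supremum of the values of $\phi_g$, over the immediate successors $g$ and the assignments to $\bx_g$, is at least $c_\beta$. So one of these values exceeds $c_{\beta+1}$, and we choose it. At a limit $\beta<\gamma$, the second premise gives $\phi_{f|_\beta}$ a value at least $\inf_{\alpha<\beta}c_\alpha\geq c_\beta$.

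The disjunct of the conclusion indexed by $f$ then has value at least $c_\lambda>b$, a contradiction.
\end{proof}

The underivable principle will be a form of continuous induction, related to Raoult's open induction \cite{raoult}. Let $\bx<\by$ be a formula and $P(\bx)$ an atomic formula, where the tuples have the same length. Put $Q(\bx)=\forall\by(\by<\bx\to P(\by))$, and consider the sequents
\[
\mathrm{Ind}:\quad Q(\bx)\vdash_{\bx}\exists\bz\,(\bx<\bz\wedge Q(\bz)),\qquad\qquad \tau:\quad\top\vdash_{\bx}P(\bx).
\]

\begin{lemma}\label{ind}
Let $Z$ be a nonempty linear order in which every nonempty subset has an infimum.
\begin{enumerate}
\item Consider a rooted Kripke model whose transition maps are bijective, and in which the formula $<$ defines on the tuples the same order $Z$ at every node. If it satisfies $\mathrm{Ind}$, it satisfies $\tau$.
\item Suppose that $Z$ is dense and has no maximum. Let $H_Z$ be the complete chain obtained by reversing $Z\cup\{\infty\}$. Consider an $H_Z$-valued structure in which the tuples are the elements of $Z$, the formula $<$ has value $1$ or $0$ according to the order of $Z$, and $P(\bx)$ has value $\bx$. It satisfies $\mathrm{Ind}$ and does not satisfy $\tau$.
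\end{enumerate}
\end{lemma}

\begin{proof}
(1) No new tuples appear at later nodes and the order does not change. So a node $k$ forces $Q(\bx)$ exactly when it forces $P(\by)$ for all $\by<\bx$. Suppose that $E=\{\by:k\nVdash P(\by)\}$ is nonempty, and let $\bx=\inf E$. Then $k\Vdash Q(\bx)$, so $k\Vdash Q(\bz)$ for some $\bz>\bx$. This $\bz$ is a lower bound of $E$ greater than its infimum, which is absurd.

(2) We compute in the order of $Z\cup\{\infty\}$, where the truth value $1$ is $\min Z$ and the truth value $0$ is $\infty$. The value of $Q(\bx)$ is $\sup\{\by:\by<\bx\}$, which is $\bx$ by density. The value of the consequent of $\mathrm{Ind}$ is therefore $\inf\{\bz\in Z:\bz>\bx\}$, which is again $\bx$. So $\mathrm{Ind}$ holds. On the other hand, $P(\bx)$ has value $1$ only for $\bx=\min Z$.
\end{proof}

\subsection{The exact height}

\begin{thm}\label{exact}
Let $\omega\leq\nu\leq\mu$ be cardinals and put $\lambda=\mu^\nu$.
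\begin{enumerate}
\item If $(\theory,\sigma)$ is $(\mu,\nu^+)$-bounded and $\theory\vDash\sigma$, then $\sigma$ is derivable from $\theory$ with height $\lambda^+$.
\item There is a $(\mu,\nu^+)$-bounded pair $(\theory,\sigma)$ such that $\theory\vDash\sigma$, but $\sigma$ is not derivable from $\theory$ with height $\lambda$. We can take $\theory$ to have no axioms and $\sigma$ to be a sentence.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\lambda^\nu=\lambda$, part (1) is Theorem \ref{local} with $\delta=\nu^+$.

For (2), we use one sort, constants $c_i$ for $i<\mu$, and two relation symbols $R(\bu,\bv)$ and $P(\bx)$. Here $\bu,\bv,\bw$ denote $\nu$-tuples of variables, and $\bx=(\bx_n)_{n<\omega}$ is a sequence of $\nu$-tuples. Define
\[
\bx<\by\quad\text{as}\quad\bigvee_{n<\omega}\Big(R(\bx_n,\by_n)\wedge\bigwedge_{m<n}\bx_m=\by_m\Big).
\]
Let $\theory$ consist of $\mathrm{Ind}$ and the following axioms, each in the context of its free variables:
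\begin{enumerate}[(i)]
\item $\top\vdash\bigvee_{i<\mu}x=c_i$, and $c_i=c_j\vdash\bot$ for $i\neq j$;
\item $R(\bu,\bu)\vdash\bot$, \ $R(\bu,\bv)\wedge R(\bv,\bw)\vdash R(\bu,\bw)$, and $\top\vdash R(\bu,\bv)\vee\bu=\bv\vee R(\bv,\bu)$;
\item $\bigwedge_{n<\omega}R(\bx_{n+1},\bx_n)\vdash\bot$.
\end{enumerate}
The pair $(\theory,\tau)$ is $(\mu,\nu^+)$-bounded.

We first check that, for a well-order $W$, every nonempty subset $E$ of the lexicographic order $W^\omega$ has an infimum. Define $x(n)$ recursively as the least value of $e(n)$ among the $e\in E$ with $e|_n=x|_n$. Then $x$ is a lower bound of $E$. If $z>x$ and they first differ at $n$, then any $e\in E$ with $e|_{n+1}=x|_{n+1}$ is below $z$. So $x=\inf E$.

To see that $\theory\vDash\tau$, it is enough to consider rooted models. By (i), every domain consists exactly of the distinct elements $c_i$, so the transition maps are bijective. By (ii), $R$ is a strict linear order on the $\nu$-tuples at each node. It can only grow along transitions, so it is the same order $W$ at all nodes. By (iii), $W$ is a well-order. The formula $<$ is evaluated at the node, and so defines the lexicographic order $W^\omega$ everywhere. Lemma \ref{ind}(1) now gives $\tau$.

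For underivability, take the set $\mu$ with $c_i$ interpreted as $i$. Let $R$ be a well-ordering of the $\nu$-tuples of order type $\lambda$, taking only the truth values $0$ and $1$. Then (i)--(iii) hold, and $<$ defines the lexicographic order $Z=\lambda^\omega$.

Let $x<y$ in $Z\cup\{\infty\}$. There is a finite sequence $s$ all of whose extensions in $Z$ lie strictly between $x$ and $y$. If $y=\infty$, take $s=\langle x(0)+1\rangle$. Otherwise let $n$ be the first place where they differ, and take $s=x|_{n+1}{}^\frown\langle x(n+1)+1\rangle$. The sequences
\[
s^\frown\langle0,\xi,0,0,\dots\rangle\quad(\xi<\lambda),\qquad s^\frown\langle1,0,0,\dots\rangle
\]
form an increasing sequence of type $\lambda+1$ between $x$ and $y$. Hence $Z$ is dense and has no maximum, and $H_Z$ satisfies the hypothesis of Lemma \ref{chain}.

Give $P(\bx)$ the value $\bx$. By Lemma \ref{ind}(2) we obtain an $H_Z$-valued model of $\theory$ in which $\tau$ fails. By Lemma \ref{chain}, $\tau$ is not derivable with height $\lambda$.

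Finally, let $\chi$ be the conjunction of the sentences $\forall\by(\phi\to\psi)$ for the axioms $\phi\vdash_{\by}\psi$ of $\theory$. The sentence $\chi\to\forall\bx P(\bx)$ is forced in every Kripke model, and has value $0$ in the structure just described. It obeys the same bounds.
\end{proof}

Taking $\nu=\mu$, the exact height for sentences of size $\mu$ is $(2^\mu)^+$. In particular, a single countable sentence can require the height $(2^{\aleph_0})^+$.

\begin{cor}\label{stronglimit}
Let $\kappa$ be an uncountable cardinal. The rules $TT_\gamma$ for $\gamma<\kappa$, together with the other rules, derive all Kripke-valid sentences of size less than $\kappa$ if and only if $\kappa$ is a strong limit. For regular $\kappa$, this holds if and only if $\kappa$ is inaccessible.
\end{cor}

\begin{proof}
If $\kappa$ is a strong limit, then $(2^\mu)^+<\kappa$ for all infinite $\mu<\kappa$, and Theorem \ref{exact}(1) applies. Otherwise $2^\mu\geq\kappa$ for some infinite $\mu<\kappa$, and Theorem \ref{exact}(2) provides a counterexample of size $\mu$.
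\end{proof}

\begin{rmk}
In finitary logic, the schema $\forall\by(\phi\vee\psi)\vdash\phi\vee\forall\by\psi$, with $\by$ not free in $\phi$, axiomatizes the Kripke models with constant domain \cite{gornemann}. The analogue for $\kappa$-first-order logic fails at every inaccessible $\kappa$. Take $\mathrm{Ind}$, (ii) and (iii) with $\nu=1$. By the argument above, $\tau$ holds in all their models with bijective transition maps. But the $H_Z$-valued model with domain $\kappa$ and $Z=\kappa^\omega$ refutes $\tau$. It satisfies all the rules, and it satisfies the schema because $H_Z$ is a chain.
\end{rmk}

\subsection{Rules with bars}\label{bars}

The system of \cite{plus} uses a variant of transfinite transitivity for trees $\gamma^{<\lambda}$. The premises are as before. The disjunction in the conclusion ranges over the minimal nodes of a bar, that is, of an upward closed set of nodes meeting every branch of length $\lambda$. The disjunct at such a node is the existentially quantified conjunction of the formulas at the successor levels up to that node. The system also has the order-dual of the case of this rule without quantifiers, and the axiom $\bigwedge_i(\phi\vee\psi_i)\vdash\phi\vee\bigwedge_i\psi_i$. We call these the \emph{bar rules of height $\lambda$}. They do not overcome the lower bound, even for finite quantifiers.

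\begin{proposition}\label{finite}
Let $\lambda^\omega=\lambda$ be infinite. There is a $(\lambda,\omega)$-bounded pair $(\theory,\tau)$, whose only infinitary connective is one disjunction, such that $\theory\vDash\tau$ but $\tau$ is not derivable from $\theory$ with height $\lambda$, even if the bar rules of height $\lambda$ are added.
\end{proposition}

\begin{proof}
We construct a dense complete chain $C$ of cardinality $\lambda$ in which every nonempty open interval contains a copy of $\lambda+1$ and of its reverse. Let $Y$ be $\lambda+1$ followed by its reverse, a complete chain with endpoints $m<M$. The lexicographic order $Y^\omega$ is complete and has cardinality $\lambda$.

Let $u<v$ in $Y^\omega$ first differ at $n$. They are adjacent if $u(n)$ and $v(n)$ are adjacent and, after $n$, the sequence $u$ is constantly $M$ and $v$ is constantly $m$. In all other cases there is a finite sequence $s$ all of whose extensions lie strictly between them. In particular, no element has both an immediate predecessor and an immediate successor. Let $C$ be obtained by identifying adjacent elements. It is complete and dense, and each nonempty open interval contains the images of all extensions of some $s$. Fix $e\in Y\setminus\{m,M\}$. The sequences $s^\frown\langle y,e,e,\dots\rangle$, for $y\in Y$, remain distinct in $C$ and form a copy of $Y$. So $C$ is as required.

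Let $Z$ be $C$ without its maximum. Take a binary relation $<$, a unary relation $P$, and constants $c_a$ for $a\in Z$. Let $\theory$ consist of $\mathrm{Ind}$, the axiom $\top\vdash_x\bigvee_{a\in Z}x=c_a$, and the diagram of $Z$. The diagram consists of $\top\vdash c_a<c_b$ for $a<b$, of $c_a<c_b\vdash\bot$ for $a\geq b$, and of $c_a=c_b\vdash\bot$ for $a\neq b$. By Lemma \ref{ind}, $\theory\vDash\tau$, and $\tau$ fails in an $H_Z$-valued model of $\theory$.

Lemma \ref{chain} applies to $H_Z$. Its proof also covers the rule with bars, whatever the branching: the branch constructed there meets the bar, and the corresponding disjunct has value at least $c_\lambda$. The dual rule is sound by the same argument with an increasing sequence. The additional axiom holds in every complete chain. Hence $\tau$ is not derivable.
\end{proof}

An uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$ satisfies $\kappa^\omega=\kappa$. For $\lambda=\kappa$, the theory just constructed has $\kappa$ axioms and no infinite conjunctions, so it belongs to both languages of \cite{plus}. This justifies what we said about that paper in the introduction. Since $\mathrm{Ind}$ uses implication and universal quantification, the example does not bear on \cite{deligne}.

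\subsection{Future work}

Theorem \ref{exact} determines the required height whenever infinite tuples of variables are allowed. For $(\mu,\omega)$-bounded pairs, Theorem \ref{local} gives the upper bound $\mu^+$, and Proposition \ref{finite} shows that it is exact when $\mu^\omega=\mu$. We have not determined the exact height for finite quantifiers when $\omega<\mu<\mu^\omega$. Some hypothesis on $\mu$ is needed for the lower bound, since for countable propositional formulas Nadel's theorem \cite{nadel} shows that the height $\omega$ is enough.

\end{document}
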